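\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Triple Product L-functions Beyond Rank Three]{Landau-Siegel Zeros of Triple Product L-functions Beyond Rank Three}
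\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a number field, and let $\pi_1,\pi_2$ be cuspidal automorphic representations of $\GL_2(\bA_F)$ with $\pi_1\boxtimes\pi_2$ cuspidal. For every cuspidal representation $\pi$ of $\GL_4(\bA_F)$ that is not a twist of $\pi_1\boxtimes\pi_2$, we prove that $L(s,\pi_1\times\pi_2\times\pi)$ has a standard zero-free region with no Landau-Siegel zero. For the twists, any such zero belongs to a real Hecke character. The symplectic case uses the triality lifting of Chenevier and Gan. For $\pi$ on $\GL_n(\bA_F)$ with $n\geq5$ we prove a standard zero-free region with at most one exception, and we remove the exception for a class of cohomological representations in every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $F$ be a number field. Let $\pi_1,\pi_2$ be unitary cuspidal automorphic representations of $\GL_2(\bA_F)$, with central characters $\omega_1,\omega_2$, and let $\pi$ be one of $\GL_n(\bA_F)$. By \cite{Ram00} the triple product $L$-function is a Rankin-Selberg $L$-function:
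$$L(s,\pi_1\times\pi_2\times\pi)=L(s,(\pi_1\boxtimes\pi_2)\times\pi).$$
Put $Q=C(\pi_1)C(\pi_2)C(\pi)$, where the analytic conductor $C(\cdot)$ includes the discriminant of $F$, as in \cite{TZ26}. A \emph{Landau-Siegel zero} relative to $c>0$ is a real zero in the interval $(1-c/\log Q,1)$. The \emph{standard region} relative to $c$ is
\begin{equation}\label{region}
\re s>1-\frac{c}{\log\big(Q(|\im s|+3)^{[F:\bQ]}\big)}.
\end{equation}

The elimination of Landau-Siegel zeros in higher degree began with Goldfeld, Hoffstein and Lieman \cite[Appendix]{HL94}. Hoffstein and Ramakrishnan \cite{HR95} showed that functoriality would eliminate them for all cusp forms on $\GL(n)$, $n\geq2$. They settled $n=2$, and Banks \cite{Ban97} completed $n=3$. Rankin-Selberg $L$-functions on $\GL(2)\times\GL(2)$ and $\GL(2)\times\GL(3)$ were treated in \cite{RW03} and \cite{Luo23}.

For triple products, Zhao \cite{Zha25} showed that \eqref{region} is free of zeros when $n=2$ or $3$, outside a list of degenerate cases. Thorner and Zhao \cite{TZ26} added several families involving symmetric powers. All of these $L$-functions are built from cusp forms on $\GL(2)$ and $\GL(3)$. For a general $\pi$ with $n\geq4$, the classical method gives \eqref{region} under a self-duality hypothesis and with a possible exception \cite[Appendix]{HB19}. Thorner \cite{Tho26} has proved an ineffective region of Siegel type when one of the two Rankin-Selberg factors is fixed.

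\subsection{Main Results}
Our first result concerns $n=4$.

\begin{thmx}\label{A}
There is an absolute effective constant $c>0$ with the following property. Assume that $\pi_1\boxtimes\pi_2$ is cuspidal, and let $\pi$ be any unitary cuspidal representation of $\GL_4(\bA_F)$.
\begin{enumerate}
\item If $\pi$ is not twist-equivalent to $\pi_1\boxtimes\pi_2$, then $L(s,\pi_1\times\pi_2\times\pi)$ has no zero in \eqref{region}.
\item Otherwise every Landau-Siegel zero of $L(s,\pi_1\times\pi_2\times\pi)$ is a zero of $L(s,\xi)$, for a character $\xi$ of $F$ with $\xi^2=1$ and $\log C(\xi)\ll\log Q$.
\end{enumerate}
\end{thmx}

\begin{remark}
No duality, temperedness or local condition is imposed on $\pi$. The representations $\pi_1,\pi_2$ may be dihedral, tetrahedral or octahedral. We also allow $\pi$ to be a twist of $\Sym^3(\pi_1)$, and we allow the coincidences between symmetric powers of $\pi_1$ and $\pi_2$ that are set aside in \cite[Theorem 4.1]{Zha25} and \cite[Theorem 1.3]{TZ26}.
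\end{remark}

\begin{remark}\label{dependence}
When $\pi$ is of symplectic type with similitude character $(\omega_1\omega_2)^{-1}$, up to a twist by $|\cdot|^{it}$, we use the lifting from $\GL(2)\times\mathrm{GSp}(4)$ to $\GL(8)$ of Chenevier and Gan \cite{CG25}. They note that their theorem, like Arthur's classification on which it rests, is subject to the twisted weighted fundamental lemma. This case of Theorem \ref{A} inherits that dependence. Nothing else in the paper does.
\end{remark}

\begin{remark}
If $\pi$ is the dual of $\pi_1\boxtimes\pi_2$ twisted by $\xi$, then $L(s,\xi)$ is a factor of the triple product. Zero-free half-planes for Hecke $L$-functions of finite order have been announced in \cite{Ope26} over $\bQ$ and in \cite{Liu26} over all number fields. Granting these, there is no Landau-Siegel zero in case (2) either. We do not use them.
\end{remark}

Our other results hold in every rank.

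\begin{thmx}\label{B}
Let $n\geq5$ and assume that $\pi_1\boxtimes\pi_2$ is cuspidal. For an effective $c=c(n)>0$, the function $L(s,\pi_1\times\pi_2\times\pi)$ has at most one zero $\beta+i\gamma$ in \eqref{region}, counted with multiplicity. If it exists, the dual of $\pi$ is $\pi\otimes\omega_1\omega_2|\cdot|^{2i\gamma}$.
\end{thmx}

Call an automorphic representation of $\GL_{2n}(\bA_F)$ a \emph{weak product} of $\pi_1$ and $\pi$ if, at almost all places, its Satake parameters are the products of those of $\pi_1$ and $\pi$.

\begin{thmx}\label{C}
Assume that $\pi_1$ is not of solvable polyhedral type and is tempered at its unramified finite places. Assume that $\pi_1$ and $\pi$ have a cuspidal weak product. Then for every $\pi_2$ not twist-equivalent to $\pi_1$, the function $L(s,\pi_1\times\pi_2\times\pi)$ has no zero in \eqref{region}, with an effective $c=c(n)>0$.
\end{thmx}

\begin{remark}
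By \cite[Theorem 1.1]{ADP} and Deligne's bound, the hypotheses hold in the following situation, for any $n$. The field is $\bQ$, and $\pi_1$ comes from a holomorphic eigenform of level one. The representation $\pi$ is the unitary normalization of a regular algebraic polarized cuspidal representation of level prime to $3$. The tensor product of the two compatible systems is regular and irreducible. Here $\pi_2$ may be any Maass form.
\end{remark}

\begin{remark}
One expects Theorem \ref{A} to hold for all $n$. We do not prove this: for a general essentially self-dual $\pi$ with $n\geq5$, the single zero in Theorem \ref{B} remains possible. We also do not treat non-cuspidal $\pi_1\boxtimes\pi_2$. That case contains the problem for $L(s,\pi)$ itself, which is a factor of the triple product when $\pi_2$ is dual to $\pi_1$.
\end{remark}

\subsection{Proof Strategy}
For $n=3$, Zhao forms the Rankin-Selberg square of
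$$(\pi_1\boxtimes\pi)\boxplus\wt\pi_2\boxplus(\Ad(\pi_1)\boxtimes\wt\pi_2)$$
and counts how often the triple product divides it. Every other factor must be holomorphic, and this uses the automorphy of both $\pi_1\boxtimes\pi$ and $\pi_2\boxtimes\pi$.

We replace this count by a mean square inequality. Write $x,y,z$ for the coefficients of $\pi_1,\pi_2,\pi$ at prime powers. A Landau-Siegel zero forces $z\approx-\ov{xy}$ in mean square. This principle is classical for Dirichlet characters and is used for Rankin-Selberg $L$-functions in \cite{Tho26}. It follows that the mean of $|xz|^2$ is at least about that of $|x|^4|y|^2$, which we show is at least about $7/5$. On the other hand, the mean of $|xz|^2$ is at most about the order of the pole of
$$L(s,\pi_1\times\wt\pi_1\times\pi\times\wt\pi),$$
provided that this is a product of Rankin-Selberg $L$-functions. So only this one function has to be understood.

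The relation $z\approx-\ov{xy}$ also forces $\pi$ to be essentially self-dual, which gives Theorem \ref{B}. This step extends Brumley's argument \cite[Appendix]{HB19} from a self-dual to an essentially self-dual factor. For $n=4$ it leaves the orthogonal and symplectic types, which we treat by descent and by triality respectively. We then examine each case in which the pole is not simple.

Section \ref{S2} collects the inputs and proves the mean square criterion. Theorem \ref{A} is proved in Section \ref{S3}, and Theorems \ref{B} and \ref{C} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Langlands Functoriality}
Let $\cA_0(n,F)$ be the set of unitary cuspidal representations of $\GL_n(\bA_F)$, and $\cA(n,F)$ the set of isobaric sums of unitary cuspidal representations of total degree $n$. We write $\wt\pi$ for the dual, $\one$ for the trivial character, and $\pi\sim\pi'$ for twist-equivalence. A \emph{self-twist} of $\pi$ is a character $\chi\neq\one$ with $\pi\otimes\chi\cong\pi$.

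For cuspidal $\pi,\pi'$, the function $L(s,\pi\times\pi')$ does not vanish in $\re s\geq1$. It is entire unless $\pi'\cong\wt\pi\otimes|\cdot|^{it}$, in which case it has one simple pole, at $1-it$. The local exponents of $\pi\in\cA_0(n,F)$ are at most $\frac12-\frac1{n^2+1}$ at every place. An isobaric representation is determined by almost all of its local components. References for the analytic facts are in \cite[Sections 1--2]{TZ26}. We write $L^*$ for an $L$-function with a sufficiently large finite set of Euler factors removed.

\begin{lemma}[\cite{AC89}]\label{bc}
Let $K/F$ be cyclic of prime degree $\ell$, cut out by $\chi$, and let $\pi,\pi'$ be cuspidal. If $\chi$ is a self-twist of $\pi$, the base change $\pi_K$ is a sum of $\ell$ cuspidal representations of equal degree. Otherwise $\pi_K$ is cuspidal, and $\pi'_K\cong\pi_K$ implies $\pi'\sim\pi$. In all cases
$$L(s,\pi_K\times\pi'_K)=\prod_{j=0}^{\ell-1}L(s,\pi\times\pi'\otimes\chi^j).$$
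\end{lemma}

In particular, a zero of $L(s,\pi\times\pi')$ in $(0,1)$ remains a zero over $K$.

For $\pi\in\cA_0(2,F)$ put $\Ad(\pi)=\Sym^2(\pi)\otimes\omega_\pi^{-1}$ and $A^4(\pi)=\Sym^4(\pi)\otimes\omega_\pi^{-2}$. We call $\pi$ \emph{solvable} if it is of solvable polyhedral type, that is, dihedral, tetrahedral or octahedral. The next lemma collects results of \cite{GJ78,Ram00,KS02a,KS02b,Kim03,RW04}; see also \cite[Section 2.1]{Zha25}.

\begin{lemma}\label{gl2}
Let $\pi,\pi'\in\cA_0(2,F)$ and $\tau\in\cA_0(3,F)$.
\begin{enumerate}
\item The lifts $\Ad(\pi)$, $\Sym^3(\pi)$, $A^4(\pi)$, $\pi\boxtimes\pi'$ and $\pi\boxtimes\tau$ are isobaric sums of unitary cuspidal representations. They are compatible with the local Langlands correspondence at every place.
\item $A^4(\pi)$ is cuspidal if and only if $\pi$ is not solvable. In that case $\Ad(\pi)$ and $\Sym^3(\pi)$ are cuspidal too.
\item A solvable $\pi$ becomes a sum of two characters after at most three cyclic base changes of degree $2$ or $3$. Each is cut out by a self-twist of $\Sym^3(\pi)$, $\Ad(\pi)$ or $\pi$ over the preceding field.
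\item Let $\pi,\pi'$ be non-dihedral. Then $\Ad(\pi)$ is cuspidal. The product $\pi\boxtimes\pi'$ is cuspidal if and only if $\pi\not\sim\pi'$, and this is equivalent to $\Ad(\pi)\not\sim\Ad(\pi')$. The product $\pi\boxtimes\tau$ is cuspidal if and only if $\tau\not\sim\Ad(\pi)$.
\end{enumerate}
\end{lemma}

Let $\pi\in\cA_0(4,F)$. Then $\wedge^2\pi\in\cA(6,F)$ by \cite{Kim03}. Suppose that $\wt\pi\cong\pi\otimes\nu^{-1}$. We say that $(\pi,\nu)$ is of \emph{symplectic type} if $\nu$ is a constituent of $\wedge^2\pi$, and of \emph{orthogonal type} otherwise. The function $L^*(s,\pi,\Sym^2\otimes\nu^{-1})$ is regular at $s=1$ in the first case and has a pole there in the second.

\begin{lemma}\label{gl4}
Let $\pi\in\cA_0(4,F)$ and $\wt\pi\cong\pi\otimes\nu^{-1}$.
\begin{enumerate}
\item Let $(\pi,\nu)$ be of orthogonal type, and let $K/F$ be the extension of degree at most $2$ cut out by $\omega_\pi\nu^{-2}$. If $\pi_K$ is cuspidal, then $\pi_K\cong\pi_3\boxtimes\pi_4$ with $\pi_3,\pi_4\in\cA_0(2,K)$.
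\item If $(\pi,\nu)$ is of symplectic type and $\pi_1\in\cA_0(2,F)$, then $\pi_1$ and $\pi$ have a weak product.
\end{enumerate}
\end{lemma}

Part (1) is the descent to $\mathrm{GSpin}(4)$ of \cite{HS16}; see \cite{AR11}. Part (2) is \cite[Theorem 1.1(ii) and Section 6.2]{CG25}. We also need the following local bound. It is \cite[Lemma 5.8]{Sha88} in the case $E_8-2$, as used in \cite[Section 4]{KS02a}.

\begin{lemma}\label{e8}
Let $\Sigma\in\cA_0(5,F)$ and $\tau\in\cA_0(4,F)$ be unramified at a finite place $v$. Then $L(s,\Sigma_v\times\tau_v,\wedge^2\otimes\mathrm{std})$ is holomorphic in $\re s\geq1$.
\end{lemma}

Given $Q$, we call a representation, or a product of Rankin-Selberg $L$-functions, \emph{controlled} if its degree is bounded and the logarithm of its analytic conductor is $O(\log Q)$. We allow it to be defined over an extension of $F$ of bounded degree. By the bound for conductors of tensor products (see \cite[Section 2.4]{TZ26}), an object is controlled if its local parameters at all places are direct summands of a fixed tensor construction in controlled representations. This applies to central characters, to the lifts in Lemma \ref{gl2} and their constituents, and to any $\chi$ with $\pi\cong\pi'\otimes\chi$ for controlled $\pi,\pi'$. A cyclic extension $K$ of bounded degree cut out by a controlled character has $\log D_K\ll\log Q$, and base change to $K$ preserves control. We use only boundedly many such constructions, so all implied constants are effective and depend at most on $n$.

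A weak product comes with no bound for its conductor or for its set of bad places. The next lemma supplies both.

\begin{lemma}\label{weak}
Let $\pi_1\in\cA_0(2,F)$ and $\pi\in\cA_0(n,F)$ be controlled, and let $S$ be the set of finite places where one of them ramifies. Let $\Pi\in\cA(2n,F)$ be a weak product. Suppose that at each finite $v\notin S$ the products of the Satake parameters of $\pi_1$ and $\pi$ have modulus less than $q_v^{1/2}$. Then $\Pi$ is controlled, and at each finite $v\notin S$ it is unramified with these products as Satake parameters.
\end{lemma}

\begin{proof}
Put $R_v(s)=L(s,\Pi_v)/L(s,\pi_{1,v}\times\pi_v)$ and $G_v(s)=R_v(s)/\ov{R_v(1-\bar s)}$. Dividing the two functional equations gives
\begin{equation}\label{fe}
\prod_vG_v(s)=w\,(N_\Pi/N_{\pi_1\times\pi})^{1/2-s},\qquad |w|=1,
\end{equation}
where $N$ denotes the arithmetic conductor.

Fix a finite place $v$. Twist $\Pi$ and $\pi$ by a character that is trivial at $v$ and highly ramified at the other bad finite places. In the twisted form of \eqref{fe}, only $G_v$ and the archimedean factors remain. The latter have no zeros or poles when $|\im s|$ is large. As $G_v$ is periodic in $\im s$, it has no zeros or poles at all. Hence $G_v(s)$ is a constant times $q_v^{k_vs}$, with $|k_v|\leq2n$.

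If $v\notin S$, then $R_v$ has no zeros or poles in $\re s\geq\frac12$, and therefore none in $\re s\leq\frac12$. Thus $R_v=1$, which proves the last assertion.

By \eqref{fe}, $\prod_{v\mid\infty}G_v$ is an exponential function. Write
$$R_\infty(s)=\prod_{v\mid\infty}R_v(s)=\prod_j\frac{\Gamma_\bR(s+\mu_j)}{\Gamma_\bR(s+\mu_j')},\qquad \re\mu_j,\ \re\mu_j'>-1.$$
This has no zeros or poles in $\re s\geq1$, hence none in $\re s\leq0$. Comparing the progressions of poles there, we find after reordering that $\mu_j-\mu_j'\in\{0,\pm2\}$. This bounds the archimedean conductor of $\Pi$. It also shows that $R_\infty$ is rational, so the exponential function is constant. Now \eqref{fe} gives $N_\Pi=N_{\pi_1\times\pi}\prod_{v\in S}q_v^{-k_v}$, and $\Pi$ is controlled.
\end{proof}

\subsection{Known Cases of Landau-Siegel Zeros}
From now on $\eps>0$ is a small constant, and an \emph{exceptional zero} is a real zero in $(1-\eps^4/\log Q,1)$. Implied constants do not depend on $\eps$. Every statement is asserted for $\eps$ sufficiently small in terms of them.

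\begin{lemma}\label{known}
Let all representations and characters below be cuspidal and controlled.
\begin{enumerate}
\item $L(s,\tau)$ has no exceptional zero if $\tau$ has degree $2$ or $3$, or is a character with $\tau^2\neq\one$.
\item If $\tau,\tau'\in\cA_0(2,F)$, every exceptional zero of $L(s,\tau\times\tau')$ is a zero of the $L$-function of a controlled real character of $F$ or of a quadratic extension of $F$.
\item If $L(s,\tau\times\tau')$ has an exceptional zero, then $\tau$ and $\tau'$ have the same self-twists.
\item Let $\pi_1\in\cA_0(2,F)$ be non-solvable, let $\pi_2\in\cA_0(2,F)$ be non-dihedral with $\pi_2\not\sim\pi_1$, and let $\chi$ be a character. None of
\begin{gather*}
L(s,A^4(\pi_1)\otimes\chi),\qquad L(s,\Ad(\pi_1)\times\pi_2\otimes\chi),\\
L(s,A^4(\pi_1)\times\pi_2\otimes\chi),\qquad L(s,\Ad(\pi_1)\times\Ad(\pi_2)\otimes\chi)
\end{gather*}
has an exceptional zero. If $A^4(\pi_1)\not\cong A^4(\pi_2)$, neither does $L(s,A^4(\pi_1)\times\Ad(\pi_2)\otimes\chi)$.
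\end{enumerate}
\end{lemma}

Part (1) is from \cite{HR95,Ban97}, part (2) from \cite{RW03}, and part (3) from \cite{Zha25} and \cite[Theorem 1.7]{TZ26}. Part (4) combines \cite{Luo23} with \cite[Theorems 1.3 and 1.5]{TZ26}.

\begin{lemma}[{\cite[Lemma 3 and Theorem 3]{Sta74}}]\label{stark}
Let $N/F$ be Galois, and let $\zeta_N(\beta)=0$ with $1-1/(4\log D_N)<\beta<1$. Then $\zeta_M(\beta)=0$ for a field $F\subseteq M\subseteq N$ with $[M:F]\leq2$.
\end{lemma}

\subsection{A Mean Square Criterion}
Let $S$ be a set of finite places with $\sum_{v\in S}\log q_v\ll\log Q$, outside which the controlled representations under discussion are unramified. Put $\eta=\eps^2/\log Q$. For a function $a$ on prime powers outside $S$, define
$$\bE[a]=\eta\sum_{v\notin S}\sum_{\ell\geq1}\frac{a(v^\ell)\log q_v}{q_v^{\ell(1+\eta)}},\qquad\|a\|=\bE[|a|^2]^{1/2}.$$
Let $a_\tau(v^\ell)$ be the sum of the $\ell$-th powers of the Satake parameters of $\tau_v$. By unitarity, $a_{\wt\tau}=\ov{a_\tau}$. For an Euler product $D$, define $a_D$ by $-D'/D(s)=\sum a_D(v^\ell)(\log q_v)q_v^{-\ell s}$.

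\begin{lemma}\label{explicit}
Let $D$ be a controlled product of Rankin-Selberg $L$-functions. Then
\begin{equation}\label{ef}
\re\bE[a_D]=\sum_{p}\re\frac{\eta}{1+\eta-p}-\sum_\rho\re\frac{\eta}{1+\eta-\rho}+O(\eps^2),
\end{equation}
where $p$ runs over the poles and $\rho$ over the nontrivial zeros of $D$. Consequently, for controlled isobaric $\tau,\tau'$:
\begin{enumerate}
\item $\|a_\tau\|\ll1$, and $\|a_\tau\|^2\leq1+O(\eps^2)$ if $\tau$ is cuspidal.
\item If $L(s,\tau\times\tau')$ is entire and has no zero in $|s-1|\leq c_0/\log Q$, where $c_0\gg1$, then $\re\bE[a_\tau a_{\tau'}]=O(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the real part of the logarithmic derivative of the Hadamard product at $1+\eta$ \cite[Theorem 5.6]{IK04}. By the bounds on local exponents, the conductor, the gamma factors and the places in $S$ contribute $O(\log Q)$. Multiplying by $\eta$ gives \eqref{ef}. Every term of the two sums lies in $(0,1]$, which proves (1).

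For (2), put $s_0=1+1/\log Q$. The zero-free disc gives $|s_0-\rho|\ll|1-\rho|\leq|1+\eta-\rho|$. Hence
$$\sum_\rho\re\frac1{1+\eta-\rho}\ll\sum_\rho\re\frac1{s_0-\rho}\ll\log Q.$$
The last bound follows from \eqref{ef} and (1), both taken with $\eps=1$, and Cauchy-Schwarz. Insert this in \eqref{ef}.
\end{proof}

Whenever Lemma \ref{known} excludes exceptional zeros for all twists by $|\cdot|^{it}$ with $|t|\leq1$, it provides the disc required in (2).

\begin{lemma}\label{close}
Let $\sigma,\pi$ be controlled and cuspidal, with $\wt\pi\not\sim\sigma$. Suppose that $L(s,\sigma\times\pi)$ has an exceptional zero $\beta$.
\begin{enumerate}
\item $\|a_\pi+\ov{a_\sigma}\|=O(\eps)$, and both $\|a_\pi\|^2$ and $\|a_\sigma\|^2$ equal $1+O(\eps^2)$.
\item The zero $\beta$ is simple, and it is the only zero in $|s-1|\leq2\eta$.
\item If $\wt\sigma\cong\sigma\otimes\omega^{-1}$, then $\wt\pi\cong\pi\otimes\omega$.
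\end{enumerate}
\end{lemma}

\begin{proof}
The function $L(s,\sigma\times\pi)$ is entire, and $\eta/(1+\eta-\beta)\geq1-\eps^2$. So \eqref{ef} gives $\re\bE[a_\sigma a_\pi]\leq-1+O(\eps^2)$. Since
$$0\leq\|a_\pi+\ov{a_\sigma}\|^2=\|a_\pi\|^2+\|a_\sigma\|^2+2\re\bE[a_\sigma a_\pi],$$
Lemma \ref{explicit}(1) proves (1). A further zero in $|s-1|\leq2\eta$ would lower the upper bound for the right side by at least $2/9$, making it negative. This proves (2).

For (3), put $\pi'=\wt\pi\otimes\omega^{-1}$. Then $a_{\pi'}+\ov{a_\sigma}=\ov{a_\omega(a_\pi+\ov{a_\sigma})}$, so $\|a_{\pi'}-a_\pi\|=O(\eps)$ and $\re\bE[a_{\pi'}\ov{a_\pi}]=1+O(\eps)$. By \eqref{ef}, $L(s,\pi'\times\wt\pi)$ has a pole $1-it$ with $\eta^2/(\eta^2+t^2)\geq\frac12$. Thus $\pi'\cong\pi\otimes|\cdot|^{it}$ with $|t|\leq\eta$. Now
$$L(\beta+it,\sigma\times\pi)=L(\beta,\sigma\times\pi')=L(\beta,\wt\sigma\times\wt\pi)=0,$$
and (2) forces $t=0$.
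\end{proof}

The following criterion is the main tool. We allow $\pi_2=\one$, with $\pi_1\boxtimes\one=\pi_1$, because this case is needed in Section \ref{symp}.

\begin{proposition}\label{key}
Let $\pi_1\in\cA_0(2,F)$ be non-solvable. Let $\pi_2=\one$, or let $\pi_2\in\cA_0(2,F)$ with $\pi_2\not\sim\pi_1$. Let $\pi\in\cA_0(n,F)$, and assume all three are controlled. Suppose that there is a controlled product $D$ of Rankin-Selberg $L$-functions with
$$a_D=|a_{\pi_1}a_\pi|^2\quad\text{outside }S,$$
whose only pole is a simple pole at $s=1$. Then $L(s,\pi_1\times\pi_2\times\pi)$ has no exceptional zero.
\end{proposition}

\begin{proof}
Write $x=a_{\pi_1}$, $y=a_{\pi_2}$, $X=|x|^2$ and $Y=|y|^2$. When $\pi_i$ has degree $2$, let $A_i$ and $B_i$ be the real coefficients of $\Ad(\pi_i)$ and $A^4(\pi_i)$. The Clebsch-Gordan formula gives
\begin{equation}\label{cg}
X=1+A_1,\qquad A_i^2=1+A_i+B_i,\qquad X^2=2X+A_1+B_1.
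\end{equation}
So $X^2$, and likewise $Y^2$, is the coefficient of a controlled isobaric representation. Therefore
\begin{equation}\label{eighth}
\bE[X^4]+\bE[Y^4]\ll1.
\end{equation}

The functions
\begin{equation}\label{two}
L(s,\Ad(\pi_1)\times(\pi_2\boxtimes\wt\pi_2)),\qquad L(s,A^4(\pi_1)\times(\pi_2\boxtimes\wt\pi_2))
\end{equation}
have coefficients $A_1Y$ and $B_1Y$. They are entire by Lemma \ref{gl2}. Put $\sigma=\pi_1\boxtimes\pi_2$. As $XY=Y+A_1Y$, the pole of $L(s,\sigma\times\wt\sigma)$ at $1$ is simple, so $\sigma$ is cuspidal. Also $\wt\pi\not\sim\sigma$, for otherwise $a_D=X^2Y$, and $D$ would have a double pole by \eqref{cg}.

Suppose that there is an exceptional zero. By Lemma \ref{close},
\begin{equation}\label{rel}
\|a_\pi+\ov{xy}\|=O(\eps),\qquad\bE[XY]=1+O(\eps^2).
\end{equation}

\emph{An upper bound for $\bE[X^2Y]$.} By \eqref{eighth}, $\|xXy\|^2=\bE[X^3Y]\ll1$. Multiply $a_\pi+\ov{xy}$ by $xXy$ and average. Then \eqref{rel} and Cauchy-Schwarz give
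$$\bE[X^2Y]\leq|\bE[xa_\pi\cdot Xy]|+O(\eps)\leq\|xa_\pi\|\,\bE[X^2Y]^{1/2}+O(\eps).$$
By \eqref{ef} applied to $D$, we have $\|xa_\pi\|^2\leq1+O(\eps^2)$. Hence
\begin{equation}\label{upper}
\bE[X^2Y]\leq1+O(\eps).
\end{equation}

\emph{A lower bound for $\bE[X^2Y]$.} Lemma \ref{explicit}(2) applies to the first function in \eqref{two}. It applies to the second as well, unless $\pi_2$ has degree $2$ and $A^4(\pi_1)\cong A^4(\pi_2)$. For trivial or non-dihedral $\pi_2$ this follows from Lemma \ref{known}(1),(4). If $\pi_2$ is dihedral, the constituents of $\pi_2\boxtimes\wt\pi_2$ are characters or dihedral. The dihedral ones are covered by Lemma \ref{known}(3), because a representation of odd degree has no quadratic self-twist. Apart from the excluded case, \eqref{cg} and \eqref{rel} therefore give $\bE[X^2Y]=2+O(\eps^2)$. This contradicts \eqref{upper}.

Suppose finally that $A^4(\pi_1)\cong A^4(\pi_2)$. At a prime power $v^\ell$, let $\{1,\alpha_i^{\pm1}\}$ be the $\ell$-th powers of the Satake parameters of $\Ad(\pi_i)$. Then
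$$\{\alpha_1^{\pm1},\alpha_1^{\pm2}\}=\{\alpha_2^{\pm1},\alpha_2^{\pm2}\}.$$
If $\alpha_2=\alpha_1^{\pm1}$, then $A_1=A_2$. Otherwise $\alpha_2=\alpha_1^{\pm2}$ and $\alpha_1=\alpha_2^{\pm2}$, so $\alpha_1$ is a primitive fifth root of unity. In that case $\{A_1,A_2\}=\{(1\pm\sqrt5)/2\}$, which gives $A_1^2Y=1$ and $(A_1-A_2)^2=5$. In both cases
$$A_1^2Y\geq\tfrac15(A_1-A_2)^2.$$
By Lemmas \ref{known} and \ref{explicit}(2), each of $A_i$, $B_i$ and $A_1A_2$ has mean $O(\eps^2)$. Hence $\bE[1]=\bE[XY]+O(\eps^2)$, and $\bE[(A_1-A_2)^2]=2+O(\eps^2)$ by \eqref{cg} and \eqref{rel}. It follows that
$$\bE[X^2Y]=\bE[XY]+\bE[A_1Y]+\bE[A_1^2Y]\geq\tfrac75-O(\eps^2).$$
This again contradicts \eqref{upper}.
\end{proof}

\section{Proof of Theorem A}\label{S3}

We prove the following more precise statement.

\begin{theorem}\label{refined}
Let $\pi_1,\pi_2\in\cA_0(2,F)$ and $\pi\in\cA_0(4,F)$, with $\sigma=\pi_1\boxtimes\pi_2$ cuspidal. Let $\beta$ be an exceptional zero of $L(s,\sigma\times\pi)$. Then $\pi\sim\wt\sigma$, and $L(\beta,\xi)=0$ for a controlled real character $\xi$ of $F$. If neither $\pi_1$ nor $\pi_2$ is solvable, one can take $\xi$ with $\pi\cong\wt\sigma\otimes\xi$.
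\end{theorem}

Since $\wt\sigma\cong\sigma\otimes(\omega_1\omega_2)^{-1}$, Theorem \ref{A} follows on replacing $\pi$ by $\pi\otimes|\cdot|^{it}$ and using
\begin{equation}\label{twistcond}
C(\pi\otimes|\cdot|^{it})\leq C(\pi)(|t|+3)^{n[F:\bQ]}.
\end{equation}

Call $\beta$ \emph{abelian} if it is a zero of the $L$-function of a controlled real character of an extension of $F$ of bounded degree.

\begin{lemma}\label{abelian}
If $\beta$ is abelian, then $L(\beta,\xi)=0$ for a controlled real character $\xi$ of $F$, and $\pi\sim\wt\sigma$.
\end{lemma}

\begin{proof}
Let $N$ be the Galois closure over $F$ of the field cut out by the given character. Then $\log D_N\ll\log Q$, and $\zeta_N(\beta)=0$ by the Aramata-Brauer theorem. Lemma \ref{stark} gives $\xi$, which may be trivial.

Suppose that $\pi\not\sim\wt\sigma$. The function $\zeta_F(s)L(s,\xi)$ vanishes at $\beta$ to at least the order of its pole at $1$. So $\bE[1+a_\xi]=O(\eps^2)$ by \eqref{ef}. The function $1+a_\xi$ takes only the values $0$ and $2$. The bound \eqref{eighth} holds for all $\pi_1,\pi_2$ and gives $\bE[|a_\sigma|^4]\ll1$. By Cauchy-Schwarz, $\bE[(1+a_\xi)|a_\sigma|^2]=O(\eps)$. Lemma \ref{close}(1) now gives
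$$\re\bE[a_\xi a_\sigma a_\pi]=-\bE[a_\xi|a_\sigma|^2]+O(\eps)=1+O(\eps).$$
But $L(s,\sigma\times\pi\otimes\xi)$ is entire, so the left side is at most $O(\eps^2)$ by \eqref{ef}. This is a contradiction.
\end{proof}

\subsection{Solvable Polyhedral Type}
Assume that one of $\pi_1,\pi_2$ is solvable, say $\pi_1$. We go up the tower of Lemma \ref{gl2}(3). We claim that over each field of the tower there are cuspidal constituents $\sigma',\pi'$ of the base changes of $\sigma,\pi$, of equal degree, with $L(\beta,\sigma'\times\pi')=0$.

This holds over $F$. By Lemma \ref{known}(3), the character defining the next extension is a self-twist of both $\sigma'$ and $\pi'$ or of neither. By Lemma \ref{bc}, all constituents of their base changes have the same degree, and the $L$-function of some pair of them vanishes at $\beta$. This proves the claim.

At the top of the tower $\pi_1$ is a sum of two characters, so $\sigma'$ and $\pi'$ have degree at most $2$. By Lemma \ref{known}(1),(2), $\beta$ is abelian. Lemma \ref{abelian} completes this case.

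For the rest of the section, $\pi_1$ and $\pi_2$ are non-solvable. Since $\sigma$ is cuspidal, $\pi_1\not\sim\pi_2$.

\subsection{Twist-equivalent Type}\label{twist}
For every character $\chi$ we have
\begin{multline}\label{end}
L(s,\sigma\times\wt\sigma\otimes\chi)=L(s,\chi)\,L(s,\Ad(\pi_1)\otimes\chi)\,L(s,\Ad(\pi_2)\otimes\chi)\\
\cdot L(s,\Ad(\pi_1)\times\Ad(\pi_2)\otimes\chi).
\end{multline}
If $\pi\cong\wt\sigma\otimes\chi$, then Lemma \ref{known}(1),(4) shows that $L(\beta,\chi)=0$ and $\chi^2=\one$. This proves Theorem \ref{refined} when $\pi\sim\wt\sigma$.

The last three factors of \eqref{end} are entire, so $\sigma$ has no self-twist. The same is true over any quadratic extension $K$. Indeed, $A^4(\pi_i)$ and $\Ad(\pi_i)$ have odd degree, so they stay cuspidal over $K$. By Lemmas \ref{bc} and \ref{gl2}, $\pi_{1,K}$ and $\pi_{2,K}$ are again non-solvable and twist-inequivalent.

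It remains to derive a contradiction from $\pi\not\sim\wt\sigma$. In that case Lemma \ref{close}(3) gives
$$\wt\pi\cong\pi\otimes\nu^{-1},\qquad\nu=(\omega_1\omega_2)^{-1}.$$
By Lemma \ref{known}(3), $\pi$ has no self-twist.

\subsection{Orthogonal Type}
We state the main step separately, because it is used again in Section \ref{symp}.

\begin{lemma}\label{orth}
Let $\tau_1\in\cA_0(2,F)$ be non-solvable. Let $\tau_2=\one$, or let $\tau_2\in\cA_0(2,F)$ be non-solvable with $\tau_2\not\sim\tau_1$. Let $\tau\in\cA_0(4,F)$ be of orthogonal type for some character, with $K$ as in Lemma \ref{gl4}(1). Suppose that all three are controlled and that $L(s,\tau_1\times\tau_2\times\tau)$ has an exceptional zero. Then
$$\tau_K\cong\tau_3\boxtimes\tau_4$$
with $\tau_3,\tau_4\in\cA_0(2,K)$. In any such factorization $\tau_3,\tau_4$ are non-dihedral and twist-inequivalent, and one of them is a twist of $\tau_{1,K}$.
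\end{lemma}

\begin{proof}
As in Section \ref{twist}, $\tau_1\boxtimes\tau_2$ is cuspidal with no self-twist, both over $F$ and over $K$. By Lemmas \ref{known}(3) and \ref{bc}, the same holds for $\tau$. So Lemma \ref{gl4}(1) gives the factorization, and its factors are non-dihedral and twist-inequivalent. We now work over $K$ and drop the subscript.

Suppose that $\tau_1$ is a twist of neither $\tau_3$ nor $\tau_4$. Put $\Theta_i=\Ad(\tau_i)\boxtimes\tau_4$ for $i=1,3$. Both are cuspidal by Lemma \ref{gl2}(4). Define
$$D(s)=L(s,\tau\times\wt\tau)\,L(s,\Theta_1\times\wt\tau_4)\,L(s,\Theta_1\times\wt\Theta_3).$$
At every place, the local parameter of $D$ is the tensor product of those of $\tau_1,\wt\tau_1,\tau,\wt\tau$. So $D$ is controlled and $a_D=|a_{\tau_1}a_\tau|^2$ outside $S$. No bound for the conductors of $\tau_3$ and $\tau_4$ is needed here.

The second factor of $D$ is entire. If the third has a pole, then $\Theta_1\cong\Theta_3\otimes|\cdot|^{it}$, and the central characters show that $t=0$. Let $A_i,B_i$ be the coefficients of $\Ad(\tau_i),A^4(\tau_i)$. At almost all places, the coefficients of $\wedge^2\Theta_i\otimes\omega_{\tau_4}^{-1}$ and of $\Theta_i\times\wt\tau_4$ are
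$$1+B_i+A_iA_4\qquad\text{and}\qquad A_i+A_iA_4$$
respectively. Subtracting gives $B_1-A_1=B_3-A_3$. Therefore
$$A^4(\tau_1)\boxplus\Ad(\tau_3)\cong A^4(\tau_3)\boxplus\Ad(\tau_1).$$
As $A^4(\tau_1)$ is cuspidal, we get $\Ad(\tau_1)\cong\Ad(\tau_3)$, and so $\tau_1\sim\tau_3$. This was excluded.

Thus the only pole of $D$ is a simple pole at $1$. Proposition \ref{key}, applied over $K$, gives a contradiction.
\end{proof}

Assume that $(\pi,\nu)$ is of orthogonal type. Apply Lemma \ref{orth} with $\tau=\pi$, first to $(\pi_1,\pi_2)$ and then to $(\pi_2,\pi_1)$. Since $\pi_{1,K}\not\sim\pi_{2,K}$, we obtain $\pi_K\sim\wt\sigma_K$. By Section \ref{twist} over $K$, the zero $\beta$ is abelian. Lemma \ref{abelian} then gives $\pi\sim\wt\sigma$, a contradiction.

\subsection{Symplectic Type}\label{symp}
Assume that $(\pi,\nu)$ is of symplectic type. Write $\wedge^2\pi\otimes\nu^{-1}=\one\boxplus\Sigma$ with $\Sigma\in\cA(5,F)$. At unramified places we have the identities of Satake parameters
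\begin{equation}\label{ad}
\pi\otimes\wt\pi=\one\oplus\big((\Sigma\oplus\wedge^2\Sigma)\otimes\nu^2\omega_\pi^{-1}\big)=\one\oplus\Sigma\oplus(\Sym^2\pi\otimes\nu^{-1}).
\end{equation}
The first holds because $\wedge^2\circ\wedge^2$ is the adjoint representation of $\GL(4)$ twisted by the determinant.

\emph{The representation $\Sigma$ is cuspidal.} Otherwise it has a constituent of degree at most $2$. Then $(\Sigma\oplus\wedge^2\Sigma)\otimes\nu^2\omega_\pi^{-1}$ contains a character $\chi$, and its other pieces give standard and Rankin-Selberg $L$-functions. These do not vanish on $\re s=1$. Hence $L^*(s,\pi\times\wt\pi\otimes\chi^{-1})/L^*(s,\chi^{-1})$ has a pole at $1$. This makes $\chi$ a self-twist of $\pi$, and $\pi$ has none.

\emph{There is a controlled product.} By Lemma \ref{gl4}(2), $\pi_1$ and $\pi$ have a weak product. We may take it in the form $\Pi=\boxplus_i\,\Pi_i\otimes|\cdot|^{r_i}$, with $\Pi_i$ unitary cuspidal and $r_i$ real. Its central character is unitary. So if some $r_i\neq0$, there is $r>0$ such that $\Pi_v$ has a Satake parameter of modulus at least $q_v^r$ for almost all $v$. On the other hand, for each $\delta>0$,
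$$\sum_v\big(|a_{\pi_1}(v)|^2+|a_\pi(v)|^2+|a_{\wedge^2\pi}(v)|^2\big)q_v^{-1-\delta}<\infty.$$
Hence for infinitely many $v$ all coefficients of the Satake polynomials of $\pi_1$ and $\pi$ are at most $q_v^\delta$, and their roots are $O(q_v^\delta)$. For $2\delta<r$ this is a contradiction. Thus $\Pi\in\cA(8,F)$.

Let $v$ be a finite place where $\pi_1$ and $\pi$ are unramified. Let $m_1,m\geq1$ be the largest moduli of their Satake parameters. By \eqref{ad}, $\wedge^2\Sigma_v$ has a parameter of modulus $m^2$. Lemma \ref{e8}, applied to $\Sigma$ and $\Sym^3(\pi_1)$, gives $m^2m_1^3<q_v$. So $mm_1<q_v^{1/2}$. By Lemma \ref{weak}, $\Pi$ is controlled and $a_\Pi=a_{\pi_1}a_\pi$ outside $S$.

We now distinguish three cases.

\begin{enumerate}
\item Assume that $\Pi$ is cuspidal. Then Proposition \ref{key}, with $D(s)=L(s,\Pi\times\wt\Pi)$, gives a contradiction.

\item Assume that $\Pi$ has a constituent $\Pi'$ of degree $k\leq3$. Then
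$$L^*(s,\pi\times(\pi_1\boxtimes\wt\Pi'))=L^*(s,\Pi\times\wt\Pi')$$
has a pole at $1$, so $\wt\pi$ is a constituent of $\pi_1\boxtimes\wt\Pi'$. This rules out $k=1$. If $k=2$, then $\wedge^2\pi$ contains a twist of $\Ad(\pi_1)$, which contradicts the cuspidality of $\Sigma$.

If $k=3$, then $\Pi'\sim\Ad(\pi_1)$ by Lemma \ref{gl2}(4). Hence $\pi\cong\Sym^3(\pi_1)\otimes\omega_1^{-2}\chi$ for a controlled character $\chi$, and
$$L(s,\sigma\times\pi)=L(s,\Ad(\pi_1)\times\pi_2\otimes\chi)\,L(s,A^4(\pi_1)\times\pi_2\otimes\chi).$$
This has no exceptional zero by Lemma \ref{known}(4).

\item Assume that $\Pi=\Pi'\boxplus\Pi''$ with $\Pi',\Pi''\in\cA_0(4,F)$. We have $L^*(s,\sigma\times\pi)=L^*(s,\pi_2\times\Pi)$, and every Euler factor is finite and nonzero at $\beta$. So we may assume that $L(\beta,\pi_2\times\Pi')=0$. By Lemma \ref{close}(3), $\wt\Pi'\cong\Pi'\otimes\omega_2$.

Since $\omega_2=\omega_1^{-1}\nu^{-1}$, expanding $\wedge^2\Pi\otimes\omega_2$ in two ways gives
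\begin{multline*}
L^*(s,\wedge^2\Pi'\otimes\omega_2)\,L^*(s,\wedge^2\Pi''\otimes\omega_2)\,L^*(s,\Pi'\times\Pi''\otimes\omega_2)\\
=L^*(s,\pi,\Sym^2\otimes\nu^{-1})\,L^*(s,\Ad(\pi_1))\,L^*(s,\Sigma\times\Ad(\pi_1)).
\end{multline*}
The right side is regular at $1$, and no factor on the left vanishes there. So $L^*(s,\wedge^2\Pi'\otimes\omega_2)$ is regular at $1$. That is, $(\Pi',\omega_2^{-1})$ is of orthogonal type.

Apply Lemma \ref{orth} with $(\tau_1,\tau_2,\tau)=(\pi_2,\one,\Pi')$. After moving a twist from one factor to the other, we get $\Pi'_K\cong\wt\pi_{2,K}\boxtimes\tau_4$, where $\tau_4$ is non-dihedral and $\tau_4\not\sim\pi_{2,K}$. The local parameters of $\tau_4$ are summands of those of $\pi_{2,K}\times\Pi'_K$, so $\tau_4$ is controlled. Thus $\beta$ is a zero of
$$L(s,\pi_{2,K}\times\Pi'_K)=L(s,\tau_4)\,L(s,\Ad(\pi_{2,K})\times\tau_4).$$
This contradicts Lemma \ref{known}(1),(4).
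\end{enumerate}
The proof of Theorem \ref{refined} is complete. \qed

\section{Proofs of Theorems B and C}\label{S4}

\subsection{Proof of Theorem B}
Put $\sigma=\pi_1\boxtimes\pi_2$. As $n\geq5$, we have $\wt\pi\not\sim\sigma$. Let $\beta+i\gamma$ be a zero in \eqref{region}, and replace $Q$ by $Q(|\gamma|+3)^{[F:\bQ]}$. By \eqref{twistcond}, $\pi\otimes|\cdot|^{i\gamma}$ is controlled. For $c=\eps^4$, the number $\beta$ is an exceptional zero of $L(s,\sigma\times\pi\otimes|\cdot|^{i\gamma})$. Lemma \ref{close}(3) gives
$$\wt\pi\cong\pi\otimes\omega_1\omega_2|\cdot|^{2i\gamma}.$$
Comparing central characters, we see that this holds for at most one $\gamma$. At that height there is at most one zero in \eqref{region}, and it is simple, by Lemma \ref{close}(2). \qed

\subsection{Proof of Theorem C}
Let $\Pi$ be the cuspidal weak product. Its central character is unitary, so $\Pi\in\cA_0(2n,F)$. At a finite place $v$ where $\pi_1$ and $\pi$ are unramified, the Satake parameters of $\pi_1$ have modulus $1$, and those of $\pi$ have modulus less than $q_v^{1/2}$. So Lemma \ref{weak} applies, and $D(s)=L(s,\Pi\times\wt\Pi)$ satisfies the hypotheses of Proposition \ref{key}. This function does not involve $\pi_2$. We may therefore apply the proposition to $\pi_2\otimes|\cdot|^{it}$ for every real $t$, with $Q$ replaced by $Q(|t|+3)^{[F:\bQ]}$. This shows that \eqref{region} contains no zero. \qed

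\end{document}
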